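\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PU}{\operatorname{PU}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\fh}{\mathfrak h}

\title{Sharp Diameter Asymptotics and an Obstruction\\
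to Universality in Nielsen Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the infinite-cliff Nielsen metric on $\PU(2^n)$, only Pauli directions of
weights one and two are allowed. We prove that its diameter and its
Haar-typical distance are both
\[
 4^n\,2^{-\sqrt{n\log_2(n\log_2n)}+O(\sqrt{n/\log n})}.
\]
Bounded two-body Hamiltonians therefore produce every unitary exactly, without
ancillas, in a time that is smaller than the gate count of a typical unitary by
a superpolynomial factor. The square of this quantity is the threshold for a
finite cliff height $Q$. Below the threshold, the diameter is asymptotic to
$\pi\sqrt{Q/3}$, and we identify the large-deviation rate of metric balls.
We also determine the diameters of the binomial metrics up to polynomial
factors and characterize the penalty schedules with diameter $4^{n-o(n)}$.
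No schedule has both of the properties that Brown, Freedman, Lin, and Susskind
conjectured for a critical metric.

The upper bound uses a short tour of commuting frames to set superpolynomially
many Pauli coefficients at once, and random Clifford conjugations to spread
these over the group. The lower bound follows from averaging the Hamiltonian
on a different time scale at each weight and sampling the remainder.
\end{abstract}

\section{Introduction}\label{sec:intro}

Nielsen proposed to measure the complexity of an $n$-qubit unitary by its
distance from the identity in a right-invariant metric that penalizes many-body
directions \cite{NielsenQIC,NielsenScience}. Put $D=2^n$. The cliff metric of
height $Q$ has penalty one in Pauli weights one and two, and penalty $Q$ in the
other weights. At $Q=\infty$ it becomes a sub-Riemannian metric $d_\infty$ on
$\PU(D)$. Up to polynomial factors in $n$, this distance is the least time in
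which a two-body Hamiltonian with bounded coefficients can produce a given
unitary. Circuit synthesis bounds the diameter by $O(4^n)$
\cite{Vartiainen}, and for circuits this order cannot be improved
\cite{Knill}. A path has infinitely many parameters, however, so dimension
counting does not decide whether paths can do substantially better. We show
that they can, and we determine by how much.

The size of the gain can be predicted as follows. A generic Hamiltonian of
normalized Hilbert--Schmidt norm one has about $D^2$ Pauli coefficients, each
of size about $1/D$. A circuit spends a gate on each coefficient, however small
it is. A path pays less for small coefficients. Divide the qubits into $k$
blocks of size $b\approx n/k$. We construct a path of polynomial length that
sets $b^k$ coefficients independently, provided that their size is below
roughly $b^{-k^2/2}$. The equation $b^{k^2/2}=D$ gives $b^k\approx2^\Gamma$,
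where
\[
 \Gamma=\sqrt{n\log_2(n\log_2n)}.
\]
One must still assemble such paths into an exact synthesis of an arbitrary
unitary, and show that no other use of rapidly varying controls is better.
Theorem~\ref{thm:diameter} does both:
\[
 \log_2\diam(\PU(D),d_\infty)=2n-\Gamma+O\bigl(\sqrt{n/\log n}\bigr).
\]
The same formula holds for the distance of a Haar-random element, with failure
probability $e^{-\Omega(D^2)}$. Theorem~\ref{thm:cliff} then describes finite
cliffs on both sides of the threshold $Q\approx16^n2^{-2\Gamma}$.

Both halves of the argument extend to other penalty schedules. For the binomial
schedule with parameter $\alpha\ge1$, Theorem~\ref{thm:schedules} gives the
diameter $D^{2\alpha/(1+\alpha)}$ up to polynomial factors. The exponent
increases strictly with $\alpha$ and never reaches that of the infinite cliff.
More generally, Corollary~\ref{cor:critical} shows that a schedule whose
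one-parameter subgroups stay close to minimizing in every weight has diameter
at most $D^{3/2+o(1)}$.

\subsection*{Relation to prior work}

Brown obtained the lower bound $D^{1-o(1)}$ for the infinite-cliff diameter from
the Bishop--Gromov theorem and conjectured that the exponent one is correct
\cite{BrownBG}. For the binomial schedule he obtained the lower exponent
$\alpha/(1+\alpha)$. Fang found the sharp typical distance $(\pi/\sqrt3)\sqrt Q$
at $Q=D^2$, and asked for the exact rate function and for other cliff heights
\cite{FangFixed}. In \cite{FangVariable} he extended the distance asymptotics to
heights up to $D^{8/3}$, apart from logarithmic factors, which disproved Brown's
conjecture. Liu and Zheng then proved that the infinite-cliff diameter is
$2^{2n+o(n)}$ \cite{LiuZheng}. Their lower bound covers a metric ball by small
bi-invariant balls, using a truncated Dyson series. We follow them in using
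covering numbers and horizontal projection. The upper bounds for the infinite
cliff in these papers come from circuits. To our knowledge,
Theorem~\ref{thm:diameter} is the first to improve on circuits by more than a
polynomial factor. It also identifies the $o(n)$ term of \cite{LiuZheng}.

Brown, Freedman, Lin, and Susskind conjectured that there is a critical penalty
schedule with two properties \cite[Conjectures~1 and~2]{BFLS}. First, all harder
schedules, including the infinite cliff, have approximately its distance
function at large distances. Second, its geodesics typically remain minimizing
for a long time. In particular, a typical Hamiltonian of fixed weight should
generate a minimizing path. The conjectures are stated informally. We read the
second as applying in every weight, and show that it is then incompatible with
even the agreement of diameter exponents. The first property alone already
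excludes the exponential and binomial schedules, the two gradual families
considered in \cite{BrownPoly}. The polynomial equivalences proved in
\cite{NielsenScience,BrownPoly} are not affected.

Several tools come from Hamiltonian simulation and control. We use Suzuki's
product formulas \cite{Suzuki}, and a Hilbert--Schmidt version of the estimate
for random product formulas \cite{Poulin,Campbell,BerryL1,CHKT}. Clinton, Bausch,
and Cubitt showed that a single small many-body rotation has a short two-body
pulse sequence \cite{CBC}. Lemma~\ref{lem:small-rotation} is the form of their
result given by Gharibian and Rudolph \cite{GharibianRudolph}. Repeated
correction of a residual error is the idea of the Solovay--Kitaev algorithm
\cite{DawsonNielsen}. Driving one spin at a frequency that depends on other
parameters is familiar in ensemble control \cite{LiKhaneja}, and iterated
changes of frame are standard in the theory of prethermalization \cite{ADHH}.
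The new ingredients are the tour in Proposition~\ref{prop:tour}, its use in
Proposition~\ref{prop:spreading}, and the weight-dependent time scales in
Lemma~\ref{lem:averaging}.

\subsection*{Outline of the proof}

For the upper bound, fix a family of $p$ Pauli strings. A random Clifford
conjugate of the family sees a fraction $p/D^2$ of a Hamiltonian. A product of
$O(D^2/p)$ such pieces halves the bi-invariant distance to the target, and
$O(n^2)$ halvings leave an error that can be removed exactly at bounded cost.
It remains to implement one piece cheaply. We write it as a linear combination
of conjugates of a single one-qubit operator. The conjugating frames are the
leaves of a tree with $2b$ branches at each vertex and edges of length
$(2b)^{-j}$ at depth $j$. All leaves can be visited along a path of length
$2k$. The signal is reduced by the product of the $k$ edge lengths, which
explains the factor $b^{-k^2/2}$.

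The lower bound reverses this hierarchy. Suppose that we may record $p$ real
numbers per unit time. We can then record averages of the terms of weight $j+1$
over intervals of length roughly $b^j/p$. After a change of frame, the
oscillations that we miss reappear in higher weights, multiplied by that
interval length. After $k$ steps, with $b^k\approx p$, the remainder has size
roughly $b^{-k^2/2}$. A remainder of size $1/D$ can be replaced by $o(D^2)$
sampled rotations. The two arguments thus lead to the same equation for $p$.

Section~\ref{sec:products} collects the product formulas, and
Section~\ref{sec:upper} constructs short paths. Section~\ref{sec:covering}
proves the covering estimate. Section~\ref{sec:threshold} completes the results
on cliff metrics. Section~\ref{sec:schedules} treats general schedules and lists
open questions.

\section{Model and main results}\label{sec:model}

Let $\fh$ be the real space of traceless Hermitian $D\times D$ matrices, of
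dimension $N=D^2-1$. For any matrix $A$, put
$\|A\|_0^2=D^{-1}\Tr(A^*A)$. The nonidentity Pauli strings form an orthonormal
basis of $\fh$. The weight of a string is its number of nonidentity factors, and
there are
\[
 \cN_k=3^k\binom nk
\]
strings of weight $k$. Write $H^{(k)}$ for the component of $H\in\fh$ in weight
$k$.

A \emph{penalty schedule} is a sequence
$\cI=(\cI_1,\ldots,\cI_n)\in[1,\infty]^n$. Set
\[
 \|H\|_\cI^2=\sum_{k=1}^n\cI_k\|H^{(k)}\|_0^2,
\]
with $\infty\cdot0=0$. A path satisfying $U'=iH(t)U$, with $H(t)\in\fh$ bounded
and measurable, has length $\int\|H(t)\|_\cI\,dt$. Let $d_\cI$ be the resulting
right-invariant distance on $\PU(D)$, and put $|U|_\cI=d_\cI([I],[U])$. We write
$B_\cI(L)$ for the open ball of radius $L$ about $[I]$, $\diam_\cI$ for the
diameter, and $\mu_D$ for Haar probability measure. The subscript
$Q\in[1,\infty]$ refers to the cliff schedule, with $\cI_1=\cI_2=1$ and
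$\cI_k=Q$ for $k\ge3$. The subscript $0$ refers to the bi-invariant metric, in
which every penalty is one. A family of schedules indexed by $n$ is
\emph{admissible} if $\cI_1,\cI_2\le n^{O(1)}$.

Write $\lg=\log_2$, and define
\begin{equation}\label{eq:parameters}
 \ell=\tfrac12\lg(n\lg n),\qquad
 \kappa=\sqrt{2n/\ell},\qquad
 \Gamma=\kappa\ell,\qquad
 L_\star=4^n2^{-\Gamma}.
\end{equation}
Thus $\kappa\asymp\sqrt{n/\log n}$ and $\Gamma=\sqrt{n\lg(n\lg n)}$.

\begin{theorem}[Sharp infinite-cliff diameter]\label{thm:diameter}
There are absolute constants $c,C>0$ such that, for all sufficiently large $n$,
\begin{equation}\label{eq:main}
 \diam_\infty\le2^{C\kappa}L_\star,
 \qquad
 \mu_D\bigl(B_\infty(2^{-C\kappa}L_\star)\bigr)\le e^{-cD^2}.
\end{equation}
In particular, $\lg\diam_\infty=2n-\Gamma+O(\kappa)$.
\end{theorem}

\begin{corollary}\label{cor:time}
There are absolute constants $c,C>0$ such that the following holds for large
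$n$. Every $[U]\in\PU(D)$ is produced exactly, in time at most
$2^{C\kappa}L_\star$, by a Hamiltonian of weight at most two on the same $n$
qubits with all Pauli coefficients in $[-1,1]$. Outside a set of measure
$e^{-cD^2}$, time $2^{-C\kappa}L_\star$ does not suffice, and every circuit of
two-qubit gates on these qubits that comes within $d_0$-distance one of $[U]$
has at least $2^{\Gamma-C\kappa}|U|_\infty$ gates.
\end{corollary}

For a probability measure $\nu$ on the unit circle, put
$\Sigma(\nu)=-\iint\log|z-w|\,d\nu(z)\,d\nu(w)$. Let
$\vartheta(e^{i\theta})=\theta^2$ for $|\theta|\le\pi$, and define
\begin{equation}\label{eq:rate}
 \Phi(x)=\min\Bigl\{\Sigma(\nu):\int\vartheta\,d\nu\le x^2\Bigr\},
 \qquad x>0.
\end{equation}

\begin{theorem}[Threshold in the cliff height]\label{thm:cliff}
There is an absolute constant $C$ with the following property. If
$1\le Q=Q_n\le2^{-C\kappa}L_\star^2$, then $\diam_Q/\sqrt Q\to\pi/\sqrt3$, and
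for every fixed $0<x<\pi/\sqrt3$,
\begin{equation}\label{eq:ldp}
 \lim_{n\to\infty}-\frac1{D^2}\log\mu_D\bigl(B_Q(x\sqrt Q)\bigr)
 =\Phi(x)\in(0,\infty).
\end{equation}
If $Q\ge2^{C\kappa}L_\star^2$, then $\diam_Q/\sqrt Q\to0$. Uniformly in
$Q\ge1$, one has $\diam_Q=2^{O(\kappa)}\min\{\sqrt Q,L_\star\}$.
\end{theorem}

The case $Q=D^2$ of \eqref{eq:ldp} answers the question about the rate function
in \cite[Section~8]{FangFixed}.

\begin{theorem}[General schedules]\label{thm:schedules}
Let $\cI$ be admissible.
\begin{enumerate}
\item[(a)] One has
\[
 \diam_\cI\le n^{O(1)}\min_{1\le k\le n}
 \left(\frac{D^2}{\cN_k}+D\sqrt{\frac{\cI_k}{\cN_k}}\right).
\]
\item[(b)] For the binomial schedule $\cI_k=\cN_k^\alpha$ with fixed $\alpha>0$,
put $\gamma=\min\{\alpha,2\alpha/(1+\alpha)\}$. Then, for some $C_\alpha$, an
absolute $c>0$, and all large $n$,
\[
 \diam_\cI\le n^{C_\alpha}D^\gamma,\qquad
 \mu_D\bigl(B_\cI(n^{-C_\alpha}D^\gamma)\bigr)\le e^{-cD^2}.
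\]
\item[(c)] One has $\diam_\cI=D^{2-o(1)}$ if and only if, for every $\epsilon>0$
and all sufficiently large $n$,
\begin{equation}\label{eq:class}
 \cI_k\ge\cN_kD^{2-\epsilon}\qquad\text{for all }k\ge\epsilon n.
\end{equation}
\end{enumerate}
\end{theorem}

An exponential schedule $\cI_k=x^{2k}$, with $x\ge1$ fixed, violates
\eqref{eq:class} when $\epsilon$ is small. By part~(a), its diameter is at most
$D^{2-c_x}$ for some $c_x>0$ and all large $n$.

\begin{corollary}[Obstruction to a critical schedule]\label{cor:critical}
Let $\cI$ be admissible. Suppose that for each $1\le k\le n$ there is a
Hamiltonian $H_k$ of pure weight $k$ such that
\begin{equation}\label{eq:critical}
 \|H_k\|_0\le1,\qquad |e^{iH_k}|_\cI\ge D^{-o(1)}\sqrt{\cI_k},
\end{equation}
uniformly in $k$. Then $\diam_\cI\le D^{3/2+o(1)}$. Hence, outside a set of
measure $e^{-cD^2}$,
\[
 |U|_\infty\ge D^{1/2-o(1)}|U|_\cI.
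\]
\end{corollary}

Condition \eqref{eq:critical} holds if, in each weight, just one subgroup
$t\mapsto[e^{itH}]$ with $\|H\|_0=1$ is minimizing on $[0,1]$. It is therefore a
weak form of the second conjecture of \cite{BFLS}, and the conclusion
contradicts the first.

\subsection*{Conventions}

We assume throughout that $n$ is large. Constants are absolute, except that they
may depend on $\alpha$ and on the exponent in the definition of admissibility.
The definitions \eqref{eq:parameters} give
\begin{equation}\label{eq:relations}
 \tfrac12\kappa^2\ell=n,\qquad \lg(n/\kappa)=\ell-1+o(1),\qquad
 \ell=o(\kappa),\qquad \Gamma=o(n/\ell).
\end{equation}
In particular, polynomial factors in $n$ are $2^{o(\kappa)}$.

For $H=\sum_Ph_PP\in\fh$, let $\|H\|_1=\sum_P|h_P|$. If $H$ involves at most $p$
strings, then $\|H\|_\op\le\|H\|_1\le\sqrt p\,\|H\|_0$. Also
$\|i[A,B]\|_1\le2\|A\|_1\|B\|_1$.

Right invariance gives $|UV|_\cI\le|U|_\cI+|V|_\cI$ and
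$|U^{-1}|_\cI=|U|_\cI$, and the diameter is $\sup_U|U|_\cI$. For an admissible
schedule, $d_\cI\le n^{O(1)}d_\infty$. A two-qubit gate has $|U|_\infty\le\pi$.
A Clifford unitary is a product of $O(n^2)$ such gates \cite{AaronsonGottesman},
and a Pauli rotation is a product of $O(n)$ of them. Thus
\begin{equation}\label{eq:gate-costs}
 |C|_\infty=O(n^2)\quad\text{for Clifford }C,
 \qquad |e^{i\theta P}|_\infty=O(n).
\end{equation}

Let $m_2(U)$ be the mean of $\vartheta$ over the eigenvalues of $U$. Then
$\sqrt{m_2(U)}$ is the bi-invariant distance from $I$ to $U$ in $U(D)$, and
\begin{equation}\label{eq:bi-invariant}
 |U|_0^2=\min_\phi m_2(e^{i\phi}U)\le\frac{\pi^2}3,
 \qquad d_0([U],[V])\le\frac\pi2\|U-V\|_0.
\end{equation}
The first inequality follows by averaging over $\phi$, as in
\cite{FangVariable}. The second follows from
$|\theta|\le\frac\pi2|e^{i\theta}-1|$ for $|\theta|\le\pi$. Every class $[U]$ has
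the form $[e^{iH}]$ with $H\in\fh$ and $\|H\|_0=|U|_0$.

\section{Product formulas and small rotations}\label{sec:products}

\subsection{Deterministic and random products}

Let $U$ be the evolution generated by $K(t)$ over an interval $J$, and suppose
that $\int_J\|K\|_\op\le\lambda$. Both $U$ and $\exp(i\int_JK)$ are within
$\lambda^2/2$ of $I+i\int_JK$. Hence
\begin{equation}\label{eq:first-order}
 \Bigl\|U-\exp\Bigl(i\int_JK\Bigr)\Bigr\|_\op\le\lambda^2.
\end{equation}

Given Hermitian matrices $A_1,\ldots,A_s$, call a \emph{sweep} a product of the
factors $e^{i\tau A_\nu}$, with a common $\tau\in[-1,1]$, in increasing or
decreasing order of $\nu$.

\begin{lemma}\label{lem:suzuki}
Suppose that $\sum_\nu\|A_\nu\|_\op\le\Lambda$, and let $q\ge1$ be an integer
with $5^q\Lambda\le1$. There is a product $W$ of at most $5^q$ sweeps such that
\[
 \bigl\|W-e^{i\sum_\nu A_\nu}\bigr\|_\op\le2(5^q\Lambda)^{2q+1}.
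\]
\end{lemma}

\begin{proof}
Suzuki's formula of order $2q$ \cite{Suzuki} is a product $W(t)$ of
$2\cdot5^{q-1}$ sweeps of the matrices $tA_\nu$, with constants $\tau$
independent of $t$. Its Taylor series agrees with that of $e^{it\sum A_\nu}$
through degree $2q$. In each of the two series, the coefficient of $t^j$ has norm
at most $(5^q\Lambda)^j/j!$. Set $t=1$ and sum over $j>2q$.
\end{proof}

\begin{lemma}\label{lem:sampling}
Let $G_1,\ldots,G_m$ be independent bounded random Hermitian matrices. Then
\[
 \E\bigl\|e^{iG_m}\cdots e^{iG_1}-e^{i\E G_m}\cdots e^{i\E G_1}\bigr\|_0^2
 \le2\sum_{a=1}^m\E\|G_a\|_0^2.
\]
\end{lemma}

\begin{proof}
Denote the random product by $W$ and the deterministic product by $W_0$, and put
$\|A\|_{\rm tr}=D^{-1}\Tr|A|$. Since both products are unitary,
\[
 \E\|W-W_0\|_0^2=\frac2D\,\Re\Tr\bigl(W_0^*(W_0-\E W)\bigr)
 \le2\|W_0-\E W\|_{\rm tr}.
\]
By independence, $\E W$ is the product of the contractions $\E e^{iG_a}$. The
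inequality $|e^{iy}-1-iy|\le y^2/2$ gives
\[
 \|e^{i\E G_a}-\E e^{iG_a}\|_{\rm tr}
 \le\tfrac12\|\E G_a\|_0^2+\tfrac12\E\|G_a\|_0^2\le\E\|G_a\|_0^2.
\]
Replacing the factors one at a time proves the lemma.
\end{proof}

\subsection{Exact synthesis near the identity}

The next estimate is known \cite{CBC,GharibianRudolph}. We include a proof to
make the dependence on $n$ explicit.

\begin{lemma}\label{lem:small-rotation}
For every Pauli string $P$ and $|\theta|\le1$,
$|e^{i\theta P}|_\infty\le15n^3|\theta|^{1/(2n)}$.
\end{lemma}

\begin{proof}
Let $\mathbf i,\mathbf j,\mathbf k$ satisfy the quaternion relations. For
$0\le\theta\le\pi/2$, define $u,v\in[0,\pi/2]$ by $\sin^2u=\sin\theta$ and
$\tan v=\sin u$. Then $v\le u\le\frac\pi2\sqrt\theta$, and
\[
 e^{u\mathbf i/2}e^{u\mathbf j}e^{-u\mathbf i/2}
 =\cos u+\sin u\cos u\,\mathbf j+\sin^2u\,\mathbf k
 =\cos\theta\,e^{v\mathbf j}+\sin\theta\,\mathbf k.
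\]
Since $\mathbf j$ and $\mathbf k$ anticommute, it follows that
\begin{equation}\label{eq:five}
 e^{\theta\mathbf k}
 =e^{-v\mathbf j/2}e^{u\mathbf i/2}e^{u\mathbf j}e^{-u\mathbf i/2}
  e^{-v\mathbf j/2}.
\end{equation}

Let $P\ne I$ have weight at most $2^{h+1}+1$. Select one qubit in its support,
and divide the rest of the support into two sets of size at most $2^h$. Let $P_1$
agree with $P$ on the first set and $P_2$ on the second. On the selected qubit,
give them the two Pauli matrices that differ from the factor of $P$. Then $P_1$
and $P_2$ anticommute, have weights at most $2^h+1$, and satisfy
$P_1P_2=\pm iP$. Apply \eqref{eq:five} with $\mathbf i=iP_1$ and
$\mathbf j=iP_2$, exchanging them if the other sign is needed. Induction on $h$
gives
\[
 |e^{i\theta P}|_\infty\le(\pi/2)^{2-2^{1-h}}\,5^h|\theta|^{2^{-h}}
\]
for weights at most $2^h+1$ and $|\theta|\le\pi/2$. The case $h=0$ is the direct
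path. Finally, take $h=\lceil\lg n\rceil$, so that $2^h\le2n$ and $5^h\le5n^3$.
\end{proof}

\begin{lemma}\label{lem:finish}
If $|U|_0\le2^{-8n^2}$, then $|U|_\infty\le1$.
\end{lemma}

\begin{proof}
Write $[U]=[e^{iH}]$ with $\|H\|_0=r=|U|_0$, and let $V=\prod_Pe^{ih_PP}$ in any
order. By \eqref{eq:first-order} and \eqref{eq:bi-invariant},
$|V^{-1}U|_0\le\frac\pi2D^2r^2\le r/2$. Lemma~\ref{lem:small-rotation} gives
$|V|_\infty\le15n^3D^2r^{1/(2n)}$. Repeat with $V^{-1}U$ in place of $U$. The
residuals converge to $[I]$, and they do so in $d_\infty$ because this distance
induces the manifold topology \cite{Montgomery}. Therefore
\[
 |U|_\infty\le15n^3D^2\,2^{-4n}\sum_{j\ge0}2^{-j/(2n)}\le60n^4D^{-2}\le1.
 \qedhere
\]
\end{proof}

\section{Short paths and the diameter upper bound}\label{sec:upper}

\subsection{From one family of directions to the whole group}

\begin{proposition}\label{prop:spreading}
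Let $\cI$ be admissible, let $\cF$ be a set of $p\ge1$ nonidentity Pauli strings,
and let $K_0,K_1,K_2\ge0$. Suppose that for every $0<r\le2$ and $X\in\spn\cF$
there is a unitary $W$ with
\begin{equation}\label{eq:primitive}
 \|W-e^{iX}\|_0\le rD^{-3},\qquad
 |W|_\cI\le K_0+K_1\|X\|_0+K_2\frac{\|X\|_1}r.
\end{equation}
Then $\diam_\cI\le n^{O(1)}\Xi$, where
\[
 \Xi=(1+K_0)\frac{D^2}p+K_1\frac D{\sqrt p}+K_2D.
\]
\end{proposition}

\begin{proof}
We first show that for every $U$ there is a unitary $V$ with
\begin{equation}\label{eq:halving}
 |V|_\cI\le n^{O(1)}\Xi,\qquad |V^{-1}U|_0\le\tfrac12|U|_0.
\end{equation}
Write $[U]=[e^{iH}]$ with $\|H\|_0=r=|U|_0$. By \eqref{eq:bi-invariant}, we may
assume $0<r\le2$. Put
\[
 m=\lceil200N/p\rceil,\qquad \eta=\frac N{pm}\le\frac1{200}.
\]
Let $C_1,\ldots,C_m$ be independent uniform Clifford unitaries, let $\Pi$ be the
orthogonal projection onto $\spn\cF$, and set
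\[
 X_a=\eta\,\Pi(C_a^*HC_a),\qquad G_a=C_aX_aC_a^*.
\]
The Clifford group permutes the nonidentity strings transitively, up to sign.
Thus $G_a$ retains each Pauli coefficient of $\eta H$ with probability $p/N$, and
\begin{equation}\label{eq:moments}
 \E G_a=\frac Hm,\qquad
 \E\|G_a\|_0^2=\E\|X_a\|_0^2=\frac{\eta r^2}m,\qquad
 \E\|X_a\|_1=\frac{\|H\|_1}m\le\frac{Dr}m.
\end{equation}
Lemma~\ref{lem:sampling} gives
$\E\|e^{iG_m}\cdots e^{iG_1}-e^{iH}\|_0^2\le r^2/100$. By Markov's inequality,
this norm is at most $r/5$ with probability at least $3/4$.

Choose $W_a$ for $X_a$ as in \eqref{eq:primitive}, and put
$V=(C_mW_mC_m^*)\cdots(C_1W_1C_1^*)$. By \eqref{eq:gate-costs} and
\eqref{eq:moments},
\[
 \E|V|_\cI\le m\bigl(n^{O(1)}+K_0\bigr)+2K_1\sqrt m+K_2D\le n^{O(1)}\Xi.
\]
With probability at least $1/2$, $|V|_\cI$ is at most twice its mean. Fix an
outcome in both events. Then
$\|V-e^{iH}\|_0\le r/5+mrD^{-3}\le r/4$, and \eqref{eq:bi-invariant} proves
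\eqref{eq:halving}.

Applying \eqref{eq:halving} $J=8n^2+1$ times gives $U=V_1\cdots V_JU'$, where
$|V_j|_\cI\le n^{O(1)}\Xi$ and $|U'|_0\le2^{-8n^2}$. Lemma~\ref{lem:finish} gives
$|U'|_\cI\le n^{O(1)}$. Since $\Xi\ge1$, the result follows.
\end{proof}

\subsection{A tour of commuting frames}

The following construction is the source of the gain over circuits. Its length
bound does not depend on the number $b^k$ of coefficients that it sets.

\begin{proposition}\label{prop:tour}
Let $k,b\ge1$ be integers with $kb\le n-1$. There is a set $\cF$ of $b^k$
commuting nonidentity Pauli strings with the following property. Let
$X\in\spn\cF$, put
\[
 \Lambda=(2b)^{k(k+1)/2}\|X\|_1,
\]
and let $q\ge1$ be an integer with $5^q\Lambda\le1$. Then some unitary $W$
satisfies
\[
 |W|_\infty\le5^q(2k+1),\qquad \|W-e^{iX}\|_\op\le2(5^q\Lambda)^{2q+1}.
\]
\end{proposition}

\begin{proof}
Label one qubit $0$, and choose disjoint blocks $A_1,\ldots,A_k$ of $b$ other
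qubits each. Write $\sigma^x_a,\sigma^z_a$ for Pauli matrices on qubit $a$. For
$\mathbf a\in A_1\times\cdots\times A_k$, put
\[
 P_{\mathbf a}=(i\sigma_0^z)^k\sigma_0^x\,
 \sigma^z_{a_1}\cdots\sigma^z_{a_k}.
\]
Up to a common sign, these are $b^k$ distinct commuting Pauli strings. They form
$\cF$. Set $\lambda_j=(2b)^{-j}$, and for $\mathbf s\in\{\pm1\}^k$ define the
frame
\[
 F_{\mathbf a,\mathbf s}
 =\exp\Bigl(i\sum_{j=1}^ks_j\lambda_j\,\sigma_0^z\sigma^z_{a_j}\Bigr).
\]
The terms in the exponent commute with one another and anticommute with
$\sigma_0^x$. Hence
\[
 F_{\mathbf a,\mathbf s}\,\sigma_0^x\,F_{\mathbf a,\mathbf s}^*
 =\prod_{j=1}^k
 \bigl(\cos2\lambda_j+is_j\sin2\lambda_j\,\sigma_0^z\sigma^z_{a_j}\bigr)
 \,\sigma_0^x.
\]
Multiplying by $s_1\cdots s_k$ and summing over the signs gives the exact
identity
\begin{equation}\label{eq:difference}
 \sum_{\mathbf s}s_1\cdots s_k\,
 F_{\mathbf a,\mathbf s}\,\sigma_0^x\,F_{\mathbf a,\mathbf s}^*
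 =2^k\Bigl(\prod_{j=1}^k\sin2\lambda_j\Bigr)P_{\mathbf a}.
\end{equation}
List the $(2b)^k$ frames as $F_1,F_2,\ldots$, in lexicographic order of
$((a_1,s_1),\ldots,(a_k,s_k))$. Since $\sin2\lambda_j\ge\lambda_j$,
\eqref{eq:difference} yields real numbers $c_\nu$ with
\[
 X=\sum_\nu c_\nu F_\nu\sigma_0^xF_\nu^*,\qquad
 \sum_\nu|c_\nu|\le\|X\|_1\prod_{j=1}^k\lambda_j^{-1}=\Lambda.
\]

Consider a sweep of the matrices $A_\nu=c_\nu F_\nu\sigma_0^xF_\nu^*$. Its factors
are $F_\nu e^{i\tau c_\nu\sigma_0^x}F_\nu^*$. It therefore consists of one-qubit
rotations of total length at most $\Lambda\le1$, the transitions
$F_{\nu\pm1}^*F_\nu$, and the first and last frames. Along the list, the pair
$(a_j,s_j)$ changes at most $(2b)^j-1$ times. Each change contributes two
rotations of weight two and angle $\lambda_j$ to a transition. The first and last
frames contribute one such rotation each. Index $j$ thus accounts for length at
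most $2\lambda_j(2b)^j=2$, and a sweep has length at most $2k+1$.
Lemma~\ref{lem:suzuki} completes the proof.
\end{proof}

\subsection{Choice of parameters}

\begin{proposition}\label{prop:upper}
One has $\diam_\infty\le2^{O(\kappa)}L_\star$.
\end{proposition}

\begin{proof}
Set
\[
 k=\lfloor\kappa(1-3/\ell)\rfloor,\qquad b=\lfloor(n-1)/k\rfloor,\qquad
 p=b^k,\qquad q=\lceil2\ell\rceil.
\]
By \eqref{eq:relations}, $\lg(2b)=\ell+o(1)$. Consequently
$\lg p=\Gamma+O(\kappa)$, and
\begin{equation}\label{eq:loss}
 \frac{k(k+1)}2\lg(2b)
 \le n\Bigl(1-\frac3\ell+\frac1\kappa\Bigr)^2\Bigl(1+\frac1\ell\Bigr)
 \le n-\frac{3n}\ell.
\end{equation}
Also $5^q=n^{O(1)}$. Let $\cF$ be the set in Proposition~\ref{prop:tour}, and put
$\beta=2^{-n+n/\ell}$. We verify \eqref{eq:primitive} in two cases.

If $\|X\|_1\le r\beta$, then \eqref{eq:loss} gives $\Lambda\le r2^{-2n/\ell}$,
so $5^q\Lambda\le(r/2)2^{-n/\ell}$. Proposition~\ref{prop:tour} supplies a
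unitary of length $n^{O(1)}$ with error at most
\[
 2(r/2)^{2q+1}2^{-(2q+1)n/\ell}\le rD^{-4}.
\]
If $\|X\|_1>r\beta$, take $W=e^{iX}$. This is a product of $p$ commuting Pauli
rotations, so its length is $O(np)\le O(np)\|X\|_1/(r\beta)$.

Thus \eqref{eq:primitive} holds with $K_0=n^{O(1)}$, $K_1=0$, and
$K_2=O(np/\beta)$. Proposition~\ref{prop:spreading} gives
\[
 \diam_\infty\le n^{O(1)}D^2\bigl(p^{-1}+p\,2^{-n/\ell}\bigr).
\]
The second term is smaller than the first because $\lg p=o(n/\ell)$.
\end{proof}

\section{Averaging and covering estimates}\label{sec:covering}

\subsection{Averaging on successive time scales}

Let $\fh_j\subseteq\fh$ be the span of the strings of weight at most $j+1$. Two
strings with disjoint supports commute, so
\begin{equation}\label{eq:filtration}
 i[\fh_a,\fh_j]\subseteq\fh_{a+j},
 \qquad
 \dim\fh_j\le\Bigl(\frac{3en}{j+1}\Bigr)^{j+1}\quad(j<n).
\end{equation}
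Call a sequence $1=w_1\le w_2\le\cdots\le w_k\le D^3$, with $1\le k\le n$, a
\emph{scale} if the ratios $\rho_j=w_{j+1}/w_j$ are nonincreasing. Comparing
products of consecutive ratios gives
\begin{equation}\label{eq:submultiplicative}
 w_{\min\{a+j,k\}}\le w_aw_{j+1}\qquad(1\le a\le k,\ 1\le j<k).
\end{equation}

A \emph{graded control} on $[0,T]$ is a tuple $\mathbf H=(H_1,\ldots,H_k)$ of
bounded measurable functions, with $H_j(t)\in\fh_j$ for $j<k$ and
$H_k(t)\in\fh$. Its norm is
\[
 \|\mathbf H\|=\sum_{j=1}^kw_j\operatorname*{ess\,sup}_t\|H_j(t)\|_1.
\]
Its endpoint is $U(T)$, where $U'=i(H_1+\cdots+H_k)U$ and $U(0)=I$. The
components are not required to have disjoint Pauli supports. For $j<k$, let
$\mathcal P_j$ be the partition of $[0,T]$ into $\lceil100kT\rho_j\rceil$ equal
intervals.

\begin{lemma}\label{lem:averaging}
Every graded control of norm at most one has the same endpoint as a graded
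control of norm at most three whose $j$th component is constant on the intervals
of $\mathcal P_j$, for every $j<k$.
\end{lemma}

\begin{proof}
We treat $j=1,\ldots,k-1$ in turn. Step $j$ will preserve the endpoint and the
components below $j$, make component $j$ constant on the intervals of
$\mathcal P_j$, and multiply the norm by at most $1+1/k$. The norm therefore
stays below $e<3$.

Let $\mathbf H$ be the current control and $H$ the sum of its components. Let
$\overline H_j$ be obtained by averaging $H_j$ over each interval of
$\mathcal P_j$, and set
\[
 S(t)=\int_0^t(H_j-\overline H_j).
\]
Then $S(t)\in\fh_j$, and $S$ vanishes at all partition points. Hence
\begin{equation}\label{eq:S}
 \|S(t)\|_1\le\frac1{100k\rho_j}\cdot\frac6{w_j}=\frac6{100k\,w_{j+1}}.
\end{equation}
The path $e^{-iS}U$ has the same endpoints as $U$. Its Hamiltonian is
\begin{equation}\label{eq:frame}
 e^{-iS}He^{iS}-\int_0^1e^{-iuS}S'e^{iuS}\,du
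 =\sum_{r\ge0}\frac{(-i\ad_S)^rH}{r!}
  -\sum_{r\ge0}\frac{(-i\ad_S)^rS'}{(r+1)!}.
\end{equation}

Define a linear operator $\cT$ on graded controls as follows. For each $a$, it
sends the component $X_a$ to $-i[S,X_a]$ and places the result in position
$\min\{a+j,k\}$. This is well defined by \eqref{eq:filtration}, and it induces
$-i\ad_S$ on the sum of the components. By \eqref{eq:submultiplicative} and
\eqref{eq:S},
\[
 \|\cT\|\le2w_{j+1}\sup_t\|S(t)\|_1\le\frac1{8k}.
\]
Let $\mathbf S'$ have $S'$ in position $j$ and zero elsewhere, so that
$\|\mathbf S'\|\le2\|\mathbf H\|$. The Hamiltonian \eqref{eq:frame} is the sum of
the components of
\[
 (\mathbf H-\mathbf S')
 +\sum_{r\ge1}\cT^r\Bigl(\frac{\mathbf H}{r!}-\frac{\mathbf S'}{(r+1)!}\Bigr).
\]
The first term is $\mathbf H$ with $H_j$ replaced by $\overline H_j$, and its norm
is at most $\|\mathbf H\|$. The series has components only in positions above
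$j$. Its norm is at most $3(e^{1/(8k)}-1)\|\mathbf H\|\le\|\mathbf H\|/k$. This
completes step $j$.
\end{proof}

\subsection{Sampling the remainder}

\begin{proposition}\label{prop:covering}
Fix a schedule $\cI$, a scale $(w_j)$, and $s>0$. Suppose that the Hamiltonians
of finite $\cI$-norm have a splitting $H=H_1+\cdots+H_k$, linear in $H$, with
$H_j\in\fh_j$ for $j<k$, $H_k\in\fh$, and
\begin{equation}\label{eq:domination}
 w_j\|H_j\|_1\le s\|H\|_\cI\qquad(1\le j\le k).
\end{equation}
If $1\le ksL\le D^3$, then $B_\cI(L)$ is covered by at most $e^{\mathcal E}$ open
$d_0$-balls of radius $2/n$, where
\begin{equation}\label{eq:entropy}
 \mathcal E=Cn^6\Bigl(sL\sum_{j<k}\rho_j\dim\fh_j
 +\Bigl(\frac{sL}{w_k}\Bigr)^2+1\Bigr)
\end{equation}
and $C$ is absolute.
\end{proposition}

\begin{proof}
Put $T=ksL$. A path of length less than $L$ can be parametrized on $[0,T]$ with
speed at most $1/(ks)$. By \eqref{eq:domination}, it is then generated by a
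graded control of norm at most one. Apply Lemma~\ref{lem:averaging}, and round
each Pauli coefficient of the first $k-1$ components toward zero to a multiple of
$D^{-7}$. Let $K(t)$ be the sum of the rounded components. The rounding error has
$\|\cdot\|_1$-norm at most $kD^{-5}\le1/w_k$. The original endpoint is therefore
generated by $K(t)+R(t)$, where
\[
 \|K(t)\|_1\le3,\qquad \|R(t)\|_1\le4/w_k.
\]
Each rounded coefficient has $e^{O(n)}$ possible values. The logarithm of the
number of possible functions $K$ is thus at most
\begin{equation}\label{eq:base-count}
 O(n)\sum_{j<k}\lceil100kT\rho_j\rceil\dim\fh_j
 =O(n^3)\,sL\sum_{j<k}\rho_j\dim\fh_j.
\end{equation}

Fix $K$, and let $V'=iKV$ with $V(0)=I$. The endpoint is $V(T)W(T)$, where
$W'=iV^*RVW$ and $W(0)=I$. Put
\[
 \Lambda=4T/w_k,\qquad m=\lceil n^3\Lambda^2\rceil,
\]
and divide $[0,T]$ into equal intervals $J_1,\ldots,J_m$. Write
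$R(t)=\sum_Pr_P(t)P$. Independently for each $a$, choose $t$ uniformly in $J_a$.
Then, with probability $w_k|r_P(t)|/4$, set
\[
 G_a=\frac\Lambda m\operatorname{sgn}(r_P(t))\,V(t)^*PV(t),
\]
and with the remaining probability set $G_a=0$. We have
$\E G_a=\int_{J_a}V^*RV\,dt$ and $\|G_a\|_0\le\Lambda/m$. By
\eqref{eq:first-order},
\[
 \|W(T)-e^{i\E G_m}\cdots e^{i\E G_1}\|_\op\le\Lambda^2/m\le n^{-3}.
\]
Lemma~\ref{lem:sampling} now gives an outcome with
\[
 \|W(T)-e^{iG_m}\cdots e^{iG_1}\|_0\le n^{-3}+\sqrt2\,n^{-3/2}.
\]
Round the sampled times down to multiples of $D^{-4}$. Since $\|V'\|_\op\le3$,
this changes the product by at most $6\Lambda D^{-4}\le24/D$. The total error is
at most $1/n$ in $\|\cdot\|_0$, hence less than $2/n$ in $d_0$.

For fixed $K$, each factor is now specified by a rounded time and a signed
string, or is the identity. It has at most $D^{10}$ possible values, regardless
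of $R$. The logarithm of the number of products is
$O(nm)=O(n^6(sL/w_k)^2+n)$. Adding \eqref{eq:base-count} proves
\eqref{eq:entropy}.
\end{proof}

\subsection{The infinite cliff}

\begin{proposition}\label{prop:cliff-cover}
There is an absolute constant $C_0$ such that, with
$L_0=2^{-C_0\kappa}L_\star$, the ball $B_\infty(L_0)$ is covered by $e^{o(D^2)}$
open $d_0$-balls of radius $2/n$.
\end{proposition}

\begin{proof}
Take $k=\lceil\kappa\rceil+1$ and $\rho_j=2^{\ell(k-j)}$ for $j<k$. Then
$\lg w_k=\ell k(k-1)/2$, so \eqref{eq:relations} gives $D\le w_k\le D^3$.
Hamiltonians of finite norm lie in $\fh_1$, which has dimension at most $9n^2$.
Thus \eqref{eq:domination} holds with $H_1=H$ and $s=3n$.

For $j<k$, put $y=j+1\le k$. By \eqref{eq:filtration},
\[
 \lg(\rho_j\dim\fh_j)
 \le\ell(k+1)+y\lg\frac ky+y\Bigl(\lg\frac{3en}k-\ell\Bigr).
\]
The first term is $\Gamma+O(\ell)$, the second is at most $k$, and the third is
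$O(k)$ by \eqref{eq:relations}. Hence
$\sum_{j<k}\rho_j\dim\fh_j\le2^{\Gamma+C_1\kappa}$ for an absolute $C_1>0$. With
$C_0=C_1+1$, \eqref{eq:entropy} gives
\[
 \mathcal E\le n^{O(1)}\bigl(2^{-\kappa}D^2+2^{-2\Gamma}D^2+1\bigr)=o(D^2).
 \qedhere
\]
\end{proof}

\section{Ball probabilities and the threshold}\label{sec:threshold}

We use the theorem of Hiai and Petz \cite{HiaiPetz}: the empirical eigenvalue
measure of a Haar unitary in $U(D)$ satisfies a large-deviation principle for the
weak topology, with speed $D^2$ and good rate function $\Sigma$. The Fourier
expansion $\Sigma(\nu)=\sum_{j\ge1}|\int z^j\,d\nu|^2/j$ shows that $\Sigma$ is
convex and vanishes only at the uniform measure.

\begin{lemma}\label{lem:bi-invariant-balls}
If $x_n\to x\in(0,\pi/\sqrt3)$, then
$-D^{-2}\log\mu_D(B_0(x_n))\to\Phi(x)\in(0,\infty)$.
\end{lemma}

\begin{proof}
The function $y\mapsto\Phi(\sqrt y)$ is convex. It is finite for $y>0$, as the
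uniform measure on a short arc about $1$ shows. It is therefore continuous. It is
positive for $y<\pi^2/3$, since the minimum in \eqref{eq:rate} is attained and the
uniform measure is excluded. Because $\vartheta$ is continuous on the circle, the
large-deviation principle and the continuity of $\Phi$ give
\[
 -D^{-2}\log\Prob\{m_2(U)<y_n^2\}\longrightarrow\Phi(x)
 \qquad\text{whenever }y_n\to x.
\]
The function $\phi\mapsto\sqrt{m_2(e^{i\phi}U)}$ is $1$-Lipschitz. Use
\eqref{eq:bi-invariant} and a grid of at most $7n$ phases with spacing $1/n$ to
obtain
\[
 \Prob\{m_2(U)<x_n^2\}\le\mu_D(B_0(x_n))\le7n\,\Prob\{m_2(U)<(x_n+1/n)^2\}.
 \qedhere
\]
\end{proof}

In particular, $\mu_D(B_0(3/2))\le e^{-2cD^2}$ for an absolute $c>0$. It follows
that
\begin{equation}\label{eq:cover-to-measure}
 \mathcal E=o(D^2)\text{ in Proposition~\ref{prop:covering}}
 \quad\Longrightarrow\quad \mu_D(B_\cI(L))\le e^{-cD^2}.
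\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
The diameter bound is Proposition~\ref{prop:upper}. The measure bound follows
from Proposition~\ref{prop:cliff-cover} and \eqref{eq:cover-to-measure}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:time}]
A Hamiltonian in $\fh_1$ with $\|H\|_0\le1$ has coefficients in $[-1,1]$.
Conversely, coefficients in $[-1,1]$ give $\|H\|_0\le3n$. The assertions about
time therefore follow from Theorem~\ref{thm:diameter}.

For circuits we use the usual counting argument. Up to error $D^{-3}$ in operator
norm, there are $e^{O(n)}$ two-qubit gates. The circuits with at most $g\le D^2$
gates are thus covered by $e^{O(gn)}$ balls of $d_0$-radius $2/D$. The elements
within distance one of such a circuit have measure at most
$e^{O(gn)}\mu_D(B_0(3/2))$. This is exponentially small in $D^2$ when $g$ is a
small multiple of $D^2/n$. Finally, $|U|_\infty\le2^{-\Gamma+O(\kappa)}D^2$ for
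every $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliff}]
Since $d_Q\le\sqrt Q\,d_0$, we have $\diam_Q\le\pi\sqrt{Q/3}$ and
$B_0(x)\subseteq B_Q(x\sqrt Q)$.

Suppose that $Q\le L_0^2/4$ and $0<x<\pi/\sqrt3$. Consider a path $U$ from $I$ of
$Q$-length less than $x\sqrt Q$. Split its Hamiltonian as
$H_{\rm lo}+H_{\rm hi}$, with weights at most two and at least three,
respectively. Then $\int\|H_{\rm lo}\|_0<L_0$ and $\int\|H_{\rm hi}\|_0<x$. Let
$V$ be generated by $H_{\rm lo}$. The path $V^*U$ is generated by
$V^*H_{\rm hi}V$, so its bi-invariant length is less than $x$. Hence
\[
 B_0(x)\subseteq B_Q(x\sqrt Q)\subseteq B_\infty(L_0)\,B_0(x).
\]
By Proposition~\ref{prop:cliff-cover}, the last set is contained in $e^{o(D^2)}$
translates of $B_0(x+2/n)$. Lemma~\ref{lem:bi-invariant-balls} gives
\eqref{eq:ldp}. In particular, $B_Q(x\sqrt Q)$ is eventually a proper subset of
the group for each $x<\pi/\sqrt3$, which gives the diameter limit.

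For $Q\ge L_0^2/4$, monotonicity in $Q$ and the case $Q=L_0^2/4$ give
$L_0/2\le\diam_Q\le\diam_\infty$. The remaining assertions follow from
Theorem~\ref{thm:diameter} when $C$ is large enough.
\end{proof}

\section{Penalty schedules and further questions}\label{sec:schedules}

For a general schedule, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:weight-bound}
 \|H^{(j)}\|_1\le\sqrt{\cN_j/\cI_j}\,\|H\|_\cI.
\end{equation}
We also use that the ratios $\cN_{j+1}/\cN_j=3(n-j)/(j+1)$ decrease with $j$ and
are at most $3n$.

\begin{proof}[Proof of Theorem~\ref{thm:schedules}]
(a) Suppose $\cI_k<\infty$, and let $\cF$ consist of all strings of weight $k$.
The direct path shows that \eqref{eq:primitive} holds with $W=e^{iX}$,
$K_0=K_2=0$, and $K_1=\sqrt{\cI_k}$. Apply Proposition~\ref{prop:spreading}.

(b) Suppose first that $\alpha\le1$. All penalties are at most $D^{2\alpha}$, so
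$\diam_\cI\le2D^\alpha$. By \eqref{eq:weight-bound}, condition
\eqref{eq:domination} holds with $k=1$ and $s=nD^{1-\alpha}$. For
$L=n^{-5}D^\alpha$, \eqref{eq:entropy} gives $\mathcal E=O(D^2/n^2)$, and
\eqref{eq:cover-to-measure} applies.

Now let $\alpha>1$. Put $\beta=(\alpha-1)/2$ and $p=D^{2/(1+\alpha)}$, so that
\[
 D^\gamma=D^2/p=Dp^\beta.
\]
Let $k$ be the least integer with $\cN_{k+1}\ge p$. Then $k\ge2$ and
$\cN_{k+1}\le3np$. Part~(a), applied in weight $k+1$, gives the upper bound.

The sequence $\cN_j$ is unimodal, increases up to $j=k+1$, and has
$\cN_n=3^n\ge3np$. Hence $\cN_j\ge\cN_{k+1}$ for all $j\ge k+1$. The numbers
\[
 w_j=(\cN_{j+1}/\cN_2)^\beta,\qquad 1\le j\le k,
\]
form a scale. Put weights one and two in $H_1$, weight $j+1$ in $H_j$ for
$1<j<k$, and all remaining weights in $H_k$. By \eqref{eq:weight-bound}, condition
\eqref{eq:domination} holds with $s=n$. Moreover, $\rho_j\le(3n)^\beta$ and
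$\dim\fh_j\le3n^2p$ for $j<k$, while $w_k\ge n^{-O(1)}p^\beta$. Therefore
\[
 \mathcal E\le n^{O(1)}\bigl(Lp+L^2p^{-2\beta}+1\bigr).
\]
This is $o(D^2)$ for $L=n^{-C_\alpha}D^\gamma$ with $C_\alpha$ large, and
\eqref{eq:cover-to-measure} finishes the proof.

(c) If \eqref{eq:class} fails for some $\epsilon$ and infinitely many $n$, apply
(a) at a weight $k\ge\epsilon n$ where it fails. Since
$\cN_k\ge3^k\ge D^\epsilon$, the diameter is at most $n^{O(1)}D^{2-\epsilon/2}$
for those $n$.

Conversely, assume \eqref{eq:class} for every $\epsilon>0$. Fix a large integer
$t$, and put
\[
 \epsilon=t^{-2},\qquad \eta=\frac{2\lg(3et)}t,\qquad
 k=\lfloor n/t\rfloor,\qquad w_j=2^{t(j-1)}.
\]
Then $2^{-2t}D\le w_k\le D$, and $\dim\fh_k\le D^\eta$ by \eqref{eq:filtration}.
Put the weights below $\epsilon n$ in position $j_0=\lceil\epsilon n\rceil<k$ and
the other weights in position $k$. By \eqref{eq:weight-bound} and
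\eqref{eq:class},
\[
 w_{j_0}\|H_{j_0}\|_1\le D^{1/t+\eta/2}\|H\|_\cI,\qquad
 w_k\|H_k\|_1\le nD^{\epsilon/2}\|H\|_\cI.
\]
Thus \eqref{eq:domination} holds with $s=D^\eta$. For $L=D^{2-3\eta}$,
\eqref{eq:entropy} gives $\mathcal E\le n^{O(1)}D^{2-\eta}$, so
$\diam_\cI\ge D^{2-3\eta}$ for large $n$. Since $\eta\to0$ as $t\to\infty$, this
is the required lower bound. The upper bound follows from
$d_\cI\le n^{O(1)}d_\infty$ and Theorem~\ref{thm:diameter}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:critical}]
Every distance is at most $n^{O(1)}D^2$. Condition \eqref{eq:critical} therefore
forces $\cI_j\le D^5$ for all $j$, and hence $d_\cI\le D^{5/2}d_0$.

Choose $k$ with $\sqrt D\le\cN_k\le3n\sqrt D$, and put
\[
 q=\lceil3\sqrt n\,\rceil,\qquad m=\bigl\lceil5^q2^{\sqrt n}\sqrt{\cN_k}\,\bigr\rceil.
\]
Since $\|H_k\|_1\le\sqrt{\cN_k}$, Lemma~\ref{lem:suzuki}, applied to the Pauli
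terms of $H_k/m$, approximates $e^{iH_k/m}$ with error at most $2D^{-6}$. The
$m$th power of this approximation is within $D^{-4}$ of $e^{iH_k}$. It is a
product of at most $5^qm\cN_k$ Pauli rotations, each of length $n^{O(1)}$. The
remaining error has $d_\cI$-length less than one. Thus
\[
 |e^{iH_k}|_\cI\le\cN_k^{3/2}D^{o(1)},
\]
and \eqref{eq:critical} gives $\cI_k\le\cN_k^3D^{o(1)}$. By
Theorem~\ref{thm:schedules}(a),
\[
 \diam_\cI\le D^{o(1)}\bigl(D^2/\cN_k+D\cN_k\bigr)=D^{3/2+o(1)}.
\]
The last assertion follows from the measure bound in Theorem~\ref{thm:diameter}.
\end{proof}

\subsection*{Further questions}

The bounds in Theorem~\ref{thm:diameter} differ by a factor $2^{O(\kappa)}$.
Closing this gap would require a more economical tour. Ours spends two frames on
each choice of a qubit and uses only one Pauli matrix on that qubit, whereas the
covering estimate counts all strings of each weight. The behavior of
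$\diam_Q/\sqrt Q$ inside the corresponding window of cliff heights is also open.

The tour couples one qubit to all the others, and it switches its controls on
very short time scales. It saves length, but it does not reduce the number of
pulses. For nearest-neighbor interactions on a line, nested commutators of order
$j$ span only $n2^{O(j)}$ directions. The heuristic of
Section~\ref{sec:intro} then suggests a gain of $2^{\Theta(\sqrt n)}$, which we
have not proved.

For exponential schedules we have shown that the diameter exponent is below two,
but we have not determined it. The loss in our method is that Hamiltonians of
unit length can have exponentially large Pauli $\ell^1$ norm. It would also be
interesting to know whether the schedules satisfying \eqref{eq:class} agree with
one another on individual distant unitaries. By Theorem~\ref{thm:schedules}(c),
any universality class of admissible schedules that contains the infinite cliff
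and shares its diameter exponent must lie among them.

\begin{thebibliography}{99}

\bibitem{NielsenQIC}
M.~A. Nielsen,
\emph{A geometric approach to quantum circuit lower bounds},
Quantum Inf. Comput. \textbf{6} (2006), 213--262.

\bibitem{NielsenScience}
M.~A. Nielsen, M.~R. Dowling, M.~Gu, and A.~C. Doherty,
\emph{Quantum computation as geometry},
Science \textbf{311} (2006), 1133--1135.

\bibitem{Vartiainen}
J.~J. Vartiainen, M.~M\"ott\"onen, and M.~M. Salomaa,
\emph{Efficient decomposition of quantum gates},
Phys. Rev. Lett. \textbf{92} (2004), 177902.

\bibitem{Knill}
E.~Knill,
\emph{Approximation by quantum circuits},
arXiv:quant-ph/9508006 (1995).

\bibitem{BrownBG}
A.~R. Brown,
\emph{A quantum complexity lower bound from differential geometry},
Nature Phys. \textbf{19} (2023), 401--406; arXiv:2112.05724.

\bibitem{FangFixed}
H.~Fang,
\emph{Sharp typical distance and exponential small-ball bounds in one-step-cliff
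Nielsen geometry}, arXiv:2609.09642 (2026).

\bibitem{FangVariable}
H.~Fang,
\emph{Variable-cliff Nielsen geometry and an exponent-$4/3$ lower bound for the
infinite-cliff diameter}, arXiv:2609.03323 (2026).

\bibitem{LiuZheng}
X.~Liu and L.~Zheng,
\emph{Diameter growth of $\mathrm U(2^N)$ under cliff metrics},
arXiv:2611.27466 (2026).

\bibitem{BFLS}
A.~R. Brown, M.~H. Freedman, H.~W. Lin, and L.~Susskind,
\emph{Universality in long-distance geometry and quantum complexity},
Nature \textbf{622} (2023), 58--62; arXiv:2111.12700.

\bibitem{BrownPoly}
A.~R. Brown,
\emph{Polynomial equivalence of complexity geometries},
Quantum \textbf{8} (2024), 1391.

\bibitem{Suzuki}
M.~Suzuki,
\emph{General theory of fractal path integrals with applications to many-body
theories and statistical physics},
J. Math. Phys. \textbf{32} (1991), 400--407.

\bibitem{Poulin}
D.~Poulin, A.~Qarry, R.~Somma, and F.~Verstraete,
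\emph{Quantum simulation of time-dependent Hamiltonians and the convenient
illusion of Hilbert space},
Phys. Rev. Lett. \textbf{106} (2011), 170501.

\bibitem{Campbell}
E.~Campbell,
\emph{Random compiler for fast Hamiltonian simulation},
Phys. Rev. Lett. \textbf{123} (2019), 070503.

\bibitem{BerryL1}
D.~W. Berry, A.~M. Childs, Y.~Su, X.~Wang, and N.~Wiebe,
\emph{Time-dependent Hamiltonian simulation with $L^1$-norm scaling},
Quantum \textbf{4} (2020), 254.

\bibitem{CHKT}
C.-F. Chen, H.-Y. Huang, R.~Kueng, and J.~A. Tropp,
\emph{Concentration for random product formulas},
PRX Quantum \textbf{2} (2021), 040305.

\bibitem{CBC}
L.~Clinton, J.~Bausch, and T.~Cubitt,
\emph{Hamiltonian simulation algorithms for near-term quantum hardware},
Nature Commun. \textbf{12} (2021), 4989; arXiv:2003.06886.

\bibitem{GharibianRudolph}
S.~Gharibian and D.~Rudolph,
\emph{Quantum space, ground space traversal, and how to embed multi-prover
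interactive proofs into unentanglement}, arXiv:2206.05243 (2022).

\bibitem{DawsonNielsen}
C.~M. Dawson and M.~A. Nielsen,
\emph{The Solovay--Kitaev algorithm},
Quantum Inf. Comput. \textbf{6} (2006), 81--95.

\bibitem{LiKhaneja}
J.-S. Li and N.~Khaneja,
\emph{Control of inhomogeneous quantum ensembles},
Phys. Rev. A \textbf{73} (2006), 030302.

\bibitem{ADHH}
D.~Abanin, W.~De Roeck, W.~W. Ho, and F.~Huveneers,
\emph{A rigorous theory of many-body prethermalization for periodically driven
and closed quantum systems},
Comm. Math. Phys. \textbf{354} (2017), 809--827.

\bibitem{AaronsonGottesman}
S.~Aaronson and D.~Gottesman,
\emph{Improved simulation of stabilizer circuits},
Phys. Rev. A \textbf{70} (2004), 052328.

\bibitem{Montgomery}
R.~Montgomery,
\emph{A Tour of Subriemannian Geometries, Their Geodesics and Applications},
American Mathematical Society, Providence, 2002.

\bibitem{HiaiPetz}
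F.~Hiai and D.~Petz,
\emph{A large deviation theorem for the empirical eigenvalue distribution of
random unitary matrices},
Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{36} (2000), 71--85.

\end{thebibliography}
\end{document}
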